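# Parallel Batch-dynamic Trees, One Edge at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A batch-dynamic tree structure keeps a forest available for queries while edges are linked and cut many at a time. Acar, Anderson, Blelloch, Dhulipala and Westrick [*ESA'20*] showed that a batch of $k$ changes to a bounded-degree forest on $n$ vertices can be processed in $O(k\log(1+n/k))$ expected work and $O(\log n\log^* n)$ span with high probability, with path, subtree and non-local queries in logarithmic time. Their analysis follows all the disturbances caused by a batch as they spread and meet in a tree contraction.

We give a short proof of this theorem in which only one disturbance is ever analyzed. Once the coins are fixed, each round of the contraction is a function of the forest. The triangle inequality, applied to each round separately, then reduces a batch to a single edge. For a single edge, we use a contraction rule that has no special case for leaves, and we root the forest at the changed edge. The only outside result used is approximate compaction.

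## 1 Introduction

A dynamic tree structure, introduced by Sleator and Tarjan [13], answers questions about a forest whose edges are inserted and deleted over time. In the parallel batch-dynamic setting, the changes arrive in batches. Each batch should take polylogarithmic span and no more work than making its changes sequentially. This paper gives a simpler proof of the main theorem of Acar et al. [2].

**Theorem 1.1.** *A forest of bounded degree on $n$ vertices can be maintained on the CRCW PRAM so that a batch of $k$ edge insertions and deletions takes $O(k\log(1+n/k))$ work in expectation and $O(\log n\log^* n)$ span w.h.p. Connectivity, subtree-sum, path-sum, diameter, lowest common ancestor, center and median queries take $O(\log n)$ time each w.h.p., and any number of them can run independently in parallel.*

As in [2], the structure stores every round of a randomized tree contraction, and an update recomputes the parts that change. The difficulty is to show that few parts change. We simplify this step in three ways.

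1. **One edge suffices.** The analyses in [2, 6] divide the affected vertices of a batch into components, one for each origin, and follow these components together through the rounds. The triangle inequality makes this unnecessary.
2. **Leaves get no special treatment.** In the Miller–Reif contraction [12] used in [2], a vertex's decision depends on which of its neighbors are leaves. Under our rule it does not, so a difference can spread only through a deletion.
3. **The changed edge is the root.** The vertices through which a difference can spread are then pairwise incomparable, and this bounds their number. We never have to prove that an affected region is connected.

Lemmas 4.3 and 4.4 below take the place of the nine lemmas on dynamic updates in the February 2020 version of [2]. A single loop takes the place of its general dynamization framework. We do not reprove that framework or the stability of the Miller–Reif rule, since Theorem 1.1 needs neither.

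**Technical overview.** In each round we delete every vertex of degree at most two that flips heads while all its neighbors flip tails. Run this process on forests $F$ and $F'$ with the same coins, and let $d_i(F,F')$ count the vertices whose states differ in round $i$. We show that $\mathbf E[d_i]=O(1)$ when the forests differ in one edge. Since $d_i$ is a Hamming distance, $\mathbf E[d_i]=O(k)$ when they differ in $k$ edges. Both forests also shrink geometrically, so for a constant $\beta<1$,
$$\mathbf E[d_i]=O(\min\{k,\ \beta^i n\}).$$
The sum over $i$ is $O(k\log(1+n/k))$. The triangle inequality must be applied before summing: applied to the total cost, it gives only $O(k\log n)$.

**Related work.** Contraction by coin flips is due to Miller and Reif [12]. Acar, Blelloch, Harper, Vittes and Woo [3] dynamized it for single updates by change propagation, which led to rake-compress (RC) trees [4]. Batches were analyzed in [1, 2]. We take three ideas from this line of work: a disturbance has at most two frontier vertices (our *gates*), its additive growth is offset by geometric decay, and the rounds should be split near $\log(1+n/k)$. Changing an input one element at a time is the standard hybrid argument. Our contribution is to apply it round by round, together with the short proof for one edge.

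Anderson and Blelloch [6] give a deterministic structure, and they also lower the randomized span to $O(\log n)$, which we do not attempt. They already avoid forcing leaves to contract, in order to limit chain reactions. Their structure maintains maximal independent sets, and its analysis again uses affected components. Other parallel batch-dynamic structures include Euler tour trees [14], topology and UFO trees [9], and link-cut trees [8]. Our queries adapt known methods for RC trees [4, 11] and top trees [5], and are included to make the proof self-contained.

## 2 Preliminaries

### 2.1 Parallel model

We use the CRCW PRAM in which an arbitrary writer wins a concurrent write. Each step runs on a contiguous range of processors. *Work* counts operations and *span* counts steps. Memory is initially blank. A bound holds *w.h.p.* if, for every constant $a$, it holds with probability at least $1-n^{-a}$, with the hidden constant depending on $a$.

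All forests have the same $n$ vertices and maximum degree at most a constant $\Delta$. A batch deletes some edges and then inserts some, leaving such a forest, so $1\le k\le 2n$. As usual, updates are chosen independently of the algorithm's random bits. Data on vertices and edges occupy $O(1)$ words and are combined deterministically in constant time.

### 2.2 Parallel primitives

Duplicates in an array of vertices can be blanked in constant span and linear work. Each copy of $v$ writes its index to a cell reserved for $v$, and only the winner stays.

We also use the following result, on which [2] relies as well.

**Approximate compaction** [10, 7]. *There are a constant $c$ and a randomized CRCW algorithm that, given an array of $m$ cells holding $s\ge1$ items, uses $O(m)$ work and $O(\log^* m)$ span and, with probability tending to $1$ as $m\to\infty$, assigns the items distinct positions in an array of length at most $cs$.*

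By compacting arrays of bounded length exactly, we make the failure probability at most $\varepsilon=1/(2\Delta+2)$ for every $m$. Each item writes itself to its position and reads it back. If some item was not placed, or the new array is longer than the old one, we keep the old array. If there are no items, we return an array of length zero. These tests take constant span.

Call the resulting procedure Compact. It always keeps all the items, never lengthens the array, and returns an array of expected length at most $cs+\varepsilon m$.

## 3 Dynamization

### 3.1 Local algorithms

A *local algorithm* fills a table of *records* $R_i(v)$, one for each round $i\ge0$ and vertex $v$. Row $0$ is the input. If $R_i(v)$ is blank, then $v$ is *dead* in round $i$ and in all later rounds. Otherwise $v$ is *live*, and its record consists of $O(1)$ words that include a list of at most $\Delta$ live *neighbors*. The neighbor relation is symmetric.

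The record $R_{i+1}(v)$ is computed deterministically, in constant time, from the round-$i$ records of $v$ and its neighbors and from round-$i$ coins of live vertices. There is one independent fair coin for each pair $(i,v)$. It is drawn the first time $R_i(v)$ becomes nonblank and is never redrawn, so we may regard all coins as drawn in advance.

For two tables $R,R'$ produced with the same coins, define
$$d_i=\bigl|\{v: R_i(v)\ne R'_i(v)\}\bigr|.$$
Following [2], we call $\sum_i d_i$ their *computation distance*.

### 3.2 Change propagation

Suppose that $R$ is stored and its row $0$ has been overwritten by that of $R'$. Let $A$ be an array of length $m=O(n)$ containing every vertex whose input record changed.

```
Propagate(A):
  for i = 0, 1, 2, ... while A contains a vertex:
    B ← the vertices of A and their neighbors in row i
          (Δ+1 cells for each cell of A), with duplicates blanked
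    for each v in B, in parallel:
      recompute the record of v in row i+1
      if the record did not change, blank v in B
    A ← Compact(B)
```

### 3.3 Correctness and cost

**Theorem 3.1.** *Fix the coins, and suppose that $R$ and $R'$ each have at most $h$ nonblank rows. Propagate turns the stored table into $R'$ in $O(m+\sum_i d_i)$ expected work and $O(h\log^*(n+h))$ span.*

*Proof.* We claim that when iteration $i$ begins, rows $0,\dots,i$ are those of $R'$, and $A$ contains every $v$ with $R_i(v)\ne R_i'(v)$. This holds for $i=0$.

If $v\notin B$, then the record of $v$ in row $i$ is unchanged. By symmetry of the neighbor relation, none of its neighbors is in $A$, so their records are unchanged too. Hence $R_{i+1}(v)=R'_{i+1}(v)$. All other records in row $i+1$ are recomputed, and exactly the $d_{i+1}$ vertices whose records change are kept. This proves the claim. When $A$ is empty, the two tables agree in the current row, and therefore in all later rows.

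Let $L_i$ be the length of $A$ in iteration $i$, or $0$ if the loop has ended. The iteration does $O(L_i)$ work, and
$$\mathbf E[L_{i+1}]\le c\,d_{i+1}+\varepsilon(\Delta+1)\,\mathbf E[L_i]=c\,d_{i+1}+\tfrac12\mathbf E[L_i].$$
There are at most $h$ iterations, and summing gives $\sum_i\mathbf E[L_i]\le 2m+2c\sum_i d_i$. Every array has length at most $m(\Delta+1)^h$, so each iteration has span $O(\log^*(n+h))$. ∎

## 4 Dynamizing Tree Contraction

### 4.1 Algorithm

**Clusters.** A *cluster* of a forest $F$ is either a single edge without its endpoints, or a connected set of vertices together with all edges touching it. Its *ends* are the endpoints of its edges that it does not contain.

Removing the live vertices from $F$, but no edges, leaves disjoint clusters. These are the edges joining two live vertices, and the components of dead vertices with their incident edges. We call them the clusters of the current round. Two live vertices are *neighbors* if they are ends of one such cluster. Equivalently, they are joined by a path of $F$ that contains no other live vertex.

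**The rule.** Every vertex is live in round $0$.

> A live vertex is deleted in round $i$ if it has at most two neighbors, its coin is heads, and the coins of all its neighbors are tails.

A vertex deleted in round $i$ is dead from round $i+1$ on. Deleting $v$ *merges* $v$ and the clusters having $v$ as an end into one cluster $C_v$, whose ends are the neighbors of $v$. Two neighbors are never deleted together, so the merges of a round are disjoint, and every cluster of every round has at most two ends.

The neighbor graph starts as $F$. It changes only by losing isolated vertices and leaves and by splicing out vertices of degree two. It is therefore always a forest of degree at most $\Delta$.

**Records.** The record of a live vertex $v$ holds the data on $v$ and one entry for each edge of $F$ at $v$, ordered by the other endpoint. The entry gives the name, ends and *summary* of the current cluster containing that edge. An edge is its own name, and $C_u$ is named $(j,u)$, where $j$ is the round in which $u$ is deleted. Summaries are specified in Section 5. Here we need only that they have $O(1)$ words and are computed in constant time, from the edge's data for a single edge and from $R_j(u)$ for $C_u$.

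If $v$ is deleted in round $i$, then $R_{i+1}(v)$ is blank. Otherwise it is a copy of $R_i(v)$ in which, for each deleted neighbor $u$, the cluster between $v$ and $u$ is replaced by $C_u$. This is a local algorithm, and it has the following property.

> **(L)** Given the coins, $R_i(v)$ determines whether $v$ is deleted in round $i$. Moreover, $R_{i+1}(v)$ is determined by $R_i(v)$ and the records of the neighbors of $v$ that are deleted in round $i$.

### 4.2 Analysis

Let $\beta=23/24$.

**Theorem 4.1.** *The expected number of live vertices in round $i$ is at most $\beta^i n$, and the contraction ends within $O(\log n)$ rounds w.h.p. A batch of $k$ edge changes induces an expected computation distance of $O(k\log(1+n/k))$.*

#### Analysis of construction

**Lemma 4.2.** *Fix the coins of the rounds before $i$. Let $U$ be a set of vertices live in round $i$, at most $t$ of which have a neighbor outside $U$. The expected number of vertices of $U$ that survive the round is at most $\beta|U|+t/8$.*

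*Proof.* In the neighbor graph, $U$ induces a forest, whose degrees sum to at most $2|U|$. At least $|U|/3$ of these degrees are therefore at most two. So at least $|U|/3-t$ vertices of $U$ have at most two neighbors in all, and each of them is deleted with probability at least $1/8$. ∎

*Proof of the size and round bounds in Theorem 4.1.* Apply Lemma 4.2 in each round to the set of all live vertices, with $t=0$. This gives the bound $\beta^i n$. By Markov's inequality, some vertex is live in round $\lceil(a+1)\log_{1/\beta}n\rceil$ with probability at most $n^{-a}$. ∎

#### Analysis of a single update

Let the forest $F'$ be $F$ with one more edge $xy$. We compare the two *runs* of the algorithm, on $F$ and on $F'$, with the same coins. Trees of $F$ containing neither $x$ nor $y$ behave identically in both runs, so we ignore them.

Root the remaining two trees of $F$ at $x$ and $y$. A vertex is *below* $g$ if it is a proper descendant of $g$ in one of these rooted trees. A *lower neighbor* of $g$ is a neighbor below $g$. The following holds in both $F$ and $F'$.

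> **(S)** A path from a vertex below $g$ to a vertex not below $g$ contains $g$.

We define a set $G_i$ of *gates* for each round. Let $G_0=\{x,y\}$. A gate in $G_i$ is *lost* if at least one of the runs deletes it in round $i$. To obtain $G_{i+1}$, replace each lost gate by its lower neighbors in round $i$. By part (b) of the next lemma, these are the same in both runs.

**Lemma 4.3.** *For every $i$:*

*(a) the gates in $G_i$ are live in round $i$ of both runs, none is below another, and each of the two rooted trees contains at most two of them;*

*(b) every vertex below a gate in $G_i$ has the same round-$i$ record in both runs.*

*Proof.* Both parts hold for $i=0$, when only the records of $x$ and $y$ differ. Assume that they hold for $i$.

(a) A gate that is not lost survives in both runs. A lost gate $g$ flips heads, so its lower neighbors survive in both runs. They lie below $g$, and none is below another, because no live vertex lies between $g$ and a neighbor. Hence no gate in $G_{i+1}$ is below another.

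To count the gates, consider a run that deletes $g$. In that run $g$ has at most two neighbors. So if $g$ is the only gate in its tree, it is replaced by at most two. Suppose instead that the tree has a second gate $g'$. Then $g'$ is live and not below $g$. By (S), the first live vertex after $g$ on the path to $g'$ is a neighbor of $g$ that is not below $g$. In this case $g$ is replaced by at most one gate.

(b) Let $v$ be below a gate $g\in G_{i+1}$. Every vertex below $g$ is below a gate in $G_i$, and so has the same round-$i$ record in both runs. If $v$ is dead in round $i$, we are done. Otherwise, since $g$ is live, (S) shows that each neighbor of $v$ is $g$ or is below $g$. By (a), neither run deletes $g$ in round $i$. Thus (L) gives $v$ the same record in round $i+1$ of both runs. ∎

**Lemma 4.4.** *If $F$ and $F'$ differ by one edge, then $\mathbf E[d_i(F,F')]\le216$ for every $i$.*

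*Proof.* Fix either run. Let $U_i$ be the set of vertices of the two rooted trees that are live in round $i$ of this run and are not below a gate in $G_i$. This set is determined by the coins of the rounds before $i$. By (S), only gates in $U_i$ can have a neighbor outside $U_i$, and there are at most four gates.

Suppose that $v\in U_{i+1}\setminus U_i$. In round $i$, the vertex $v$ is live and below a gate $g$, which must be lost. The first live vertex after $g$ on the path to $v$ is a lower neighbor of $g$, so it belongs to $G_{i+1}$. As $v$ is not below this vertex, it equals this vertex. Hence $|U_{i+1}\setminus U_i|\le|G_{i+1}|\le4$, and Lemma 4.2 with $t=4$ gives
$$\mathbf E|U_{i+1}|\le\tfrac{23}{24}\,\mathbf E|U_i|+\tfrac12+4 .$$
Since $|U_0|=2$, induction gives $\mathbf E|U_i|\le108$.

A vertex whose two round-$i$ records differ is live in at least one run. By Lemma 4.3(b), it belongs to that run's $U_i$. Adding the bounds for the two runs proves the lemma. ∎

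#### Analysis of a batch

*Proof of the computation distance in Theorem 4.1.* Let the batch turn $F$ into $F'$. For the analysis only, make its changes one at a time, deletions first. This gives a sequence $F=H_0,H_1,\dots,H_k=F'$. Each $H_j$ is a subforest of $F$ or of $F'$ and does not depend on the coins.

Run the algorithm on all these forests with the same coins. If a record differs between $H_0$ and $H_k$, it differs between some consecutive pair. So, by Lemma 4.4,
$$\mathbf E[d_i(F,F')]\le\sum_{j=1}^k\mathbf E[d_i(H_{j-1},H_j)]\le216k .$$
A vertex dead in both runs contributes nothing, so also $\mathbf E[d_i(F,F')]\le2\beta^i n$. Put $r=\lceil\log_{1/\beta}(1+n/k)\rceil$, so that $\beta^r n\le k$. Then
$$\sum_i\mathbf E[d_i(F,F')]\le216kr+\sum_{i\ge r}2\beta^i n\le216kr+48k .$$
Since $k\le2n$, this is $O(k\log(1+n/k))$. ∎

## 5 Parallel Rake-compress Trees

The table already contains an RC tree. The *children* of the cluster $C_v$ named $(i,v)$ are the clusters listed in $R_i(v)$. A cluster with no ends is a whole tree of $F$, and we call it a *root cluster*. Let $h$ be the number of nonblank rows. We answer each query in $O(h)$ time without writing to the table.

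### 5.1 Summaries and traversals

Vertices and edges carry *weights*, which are summed by an associative operation with an identity (adjoined if necessary). For subtree sums the operation is commutative. No inverses are needed. Edges also have nonnegative lengths, and vertices have nonnegative masses $\mu$. A *center* of a tree is a vertex $v$ minimizing $\max_z\operatorname{dist}(v,z)$, and a *median* is one minimizing $\sum_z\mu(z)\operatorname{dist}(v,z)$.

**Summaries.** The summary of a cluster $C$ with at most two ends has the following fields. A maximum over no vertices is $-\infty$.

1. The total weight of $C$, its total mass, and the largest distance between two of its vertices.
2. For each end $b$, the *height* $\max_{z\in C}\operatorname{dist}(b,z)$ and the *moment* $\sum_{z\in C}\mu(z)\operatorname{dist}(b,z)$.
3. If there are two ends, their distance and the path sum from each to the other, excluding the ends.

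A query names at most three vertices. For each such vertex $q$, it uses one more field, which it keeps privately.

4. Whether $q\in C$, and if so, the path sum from each end to $q$, excluding the end.

When clusters are merged at $v$, every path that is not confined to one of them passes through $v$ and can be split there. Each field of the merged cluster is therefore given by $O(1)$ operations on the fields of the parts and the data on $v$. For example, let $b\ne v$ be an end of the part $D$. The new height from $b$ is the maximum of the height of $D$ from $b$, of $\operatorname{dist}(b,v)$, and of $\operatorname{dist}(b,v)$ plus the height from $v$ of any other part.

**Climbing.** For a query vertex $q$, scan the rows until $q$ is deleted and $C_q$ is formed. Continue scanning while watching the ends of the current cluster. When an end $v$ is deleted, move to $C_v$. This visits all the clusters containing $q$, up to the root cluster, in $O(h)$ time.

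Compute field 4 along the way, and store it with the cluster's name in a private array indexed by round. Since names include the round, field 4 of any cluster in the table can now be looked up in constant time.

**Descending.** A *branch* at $v$ is a component left by removing $v$ from its tree, together with the edge joining it to $v$. It is a cluster whose only end is $v$. Each branch at $v$ meets $C_v$ in exactly one child. A descent starts at the root cluster. At $C_v$ it *visits* $v$, computes the summaries of all branches at $v$, chooses a branch, and moves to the child in that branch.

Each visit takes constant time. Indeed, the ends of a child of $C_v$ lie among $v$ and the ends of $C_v$. By induction, the ends of the current cluster have already been visited, and we keep their branch summaries. Now let $D$ be a child of $C_v$. If $v$ is its only end, then $D$ is itself a branch. If it has another end $b$, the branch at $v$ containing $D$ is the merge at $b$ of $D$ and the branches that the descent did not choose at $b$. A descent therefore takes $O(h)$ time.

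### 5.2 Queries

**Lemma 5.1.** *Each query in Theorem 1.1 can be answered in $O(h)$ time, writing only to private memory.*

*Proof.* First climb from the query vertices.

*Connectivity and diameter.* Two vertices are connected exactly when they reach the same root cluster. The diameter of a tree is in field 1 of its root cluster. The remaining queries concern vertices of a single tree.

*Path and subtree sums.* Descend, always choosing the branch that contains $u$, until $u$ is visited. The sum along the path from $u$ to $w$ is the weight of $u$ followed, if $w\ne u$, by field 4 of the branch containing $w$. The sum over the subtree of $u$ with respect to a root $r$ is the weight of $u$ plus the weights of the branches not containing $r$.

*Lowest common ancestor.* The lowest common ancestor of $u$ and $w$ with respect to a root $r$ is the unique vertex lying on all three paths between $u$, $w$ and $r$. If a branch at the visited vertex $v$ contains two of these three, counted with multiplicity, it contains the answer, and we descend into it. Otherwise $v$ lies on all three paths and is the answer.

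*Center and median.* At $v$, choose a branch $B$ of greatest height for a center, or of greatest mass for a median. We claim that no vertex $z$ in another branch $B'$ is better than $v$.

For a center, the path from $z$ to the farthest vertex of $B$ passes through $v$, which proves the claim. For a median, let $M$ be the mass of the tree. Moving from $v$ to $z$ increases the distance to each vertex outside $B'$ by $\operatorname{dist}(v,z)$, and decreases the other distances by at most that amount. The objective thus grows by at least $\operatorname{dist}(v,z)(M-2\mu(B'))$. This is nonnegative because $\mu(B')\le\mu(B)$.

Consequently, at every step some optimal vertex has been visited or lies in the current cluster. Stop on reaching a single edge or a vertex with no branches, and return the best visited vertex. The objective at each visited vertex is read from the heights or moments of its branches. ∎

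*Proof of Theorem 1.1.* Store the table of Section 4. To build it, write row $0$ into a blank table and call Propagate on all vertices. By Theorems 3.1 and 4.1, this takes $O(n)$ expected work.

To process a batch, first apply its deletions and then its insertions to row $0$. Each vertex takes part in at most $2\Delta$ changes, which take turns by concurrent writes, so this costs $O(k)$ work and constant span. Then call Propagate on the $2k$ endpoints.

By Theorem 4.1, the expected computation distance is $O(k\log(1+n/k))$, and both the old and the new table have $O(\log n)$ nonblank rows w.h.p. Theorem 3.1 now gives the work and span bounds. Lemma 5.1 gives the query bounds, and queries can run concurrently because they only read the table. ∎

## 6 Conclusion

The batch bound for dynamic trees follows from two facts about individual rounds: their expected sizes decrease geometrically, and one edge changes a constant expected number of records in each. The step from these facts to $O(k\log(1+n/k))$ uses nothing about trees. It applies to any local algorithm with the corresponding two properties, provided that a batch can be divided into single changes through valid inputs.
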